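\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\TAP}{TAP}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The generalized TAP free energy at every radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Panchenko and Subag showed that the free energy and the ground state energy of a mixed $p$-spin model with Ising spins are given by the maximum of a generalized TAP free energy on a sphere of squared radius $q$, provided that $q$ is in the support of the Parisi measure. We compute this maximum, and the energy and empirical measure of its near maximizers, for every $q$, every mixture and every temperature, including zero. It follows that the TAP representation holds exactly on the contact set of the Parisi minimizer, which can be strictly larger than the support. We also prove that the additional term in their zero-temperature TAP equations always vanishes.
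\end{abstract}

\maketitle

\section{Introduction and main results}

The approach of Thouless, Anderson and Palmer \cite{TAP} describes a spin glass by a random function of the magnetization $m\in[-1,1]^N$. Building on Subag's work on spherical models \cite{Subag}, Chen, Panchenko and Subag \cite{CPS1,CPS2} constructed such a function for all mixed $p$-spin models with Ising spins. They proved that its maximum on the sphere $\|m\|^2=Nq$ recovers the free energy, or the ground state energy, when $q$ is in the support of the Parisi measure. At positive temperature they also found the energy of the near maximizers on these spheres. The purpose of this paper is to treat all spheres.

The closest later work is that of Boursier \cite{Bou} and Pei \cite{Pei} on large deviations of the TAP maximum, where the contact set defined below plays a central role. At positive temperature, for mixtures that are convex on $[-1,1]$ and have no external field, Pei proved that near maximizers over the whole cube have self-overlap close to the contact set, and that their empirical measure is given by the Auffinger--Chen process. In particular, in that setting the TAP representation fails off the contact set. In the other direction, Boursier outlined a construction of TAP states at the points of a finite contact set, under a strict stability assumption. Our results need neither convexity nor stability, and they include zero temperature. To our knowledge, the value of the maximum and the description of its maximizers at a general radius are new for every mixture.

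\subsection{The model and previous results}
For $m\in[-1,1]^N$, let
\[
H_N(m)=\sum_{p\ge1}\frac{\beta_p}{N^{(p-1)/2}}\sum_{i_1,\dots,i_p\le N}g_{i_1,\dots,i_p}m_{i_1}\cdots m_{i_p},
\]
with i.i.d.\ standard Gaussian coefficients. We assume that $\sum_p2^p\beta_p^2<\infty$ and that $\beta_p\ne0$ for some $p\ge2$. The covariance is $N\xi(R(m,m'))$, where $\xi(s)=\sum_p\beta_p^2s^p$ and $R(m,m')=m\cdot m'/N$. Write $q_m=R(m,m)$, $\mu_m=N^{-1}\sum_i\delta_{m_i}$ and $S_N(q)=\{m\in[-1,1]^N:q_m=q\}$.

Fix $\beta\in(0,\infty]$. We divide all free energies by $\beta$, and for $\beta=\infty$ we read $\beta^{-1}\log\sum_ie^{\beta x_i}$ as $\max_ix_i$. Let $\NN^b(\ell,r)$ be the set of integrable, nondecreasing, right-continuous functions $\gamma:[\ell,r)\to[0,\infty)$ with $\gamma\le b$, and let $\NN=\NN^\infty$. The measure $d\gamma$ on $[\ell,r)$ includes an atom $\gamma(\ell)$ at $\ell$. Given a Brownian motion $W$ and an independent standard Gaussian $g$, set
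\[
B_s=\beta_1g+\int_0^s\xi''(t)^{1/2}\,dW_t,\qquad \FF_s=\sigma(g,W_t:t\le s).
\]
Let $\Phi_\gamma$ solve the Parisi PDE
\begin{equation}\label{pde}
\partial_s\Phi=-\frac{\xi''(s)}{2}\Bigl(\partial_{xx}\Phi+\gamma(s)(\partial_x\Phi)^2\Bigr)
\end{equation}
with $\Phi_\gamma(1,x)=\beta^{-1}\log2\cosh\beta x$, which means $|x|$ if $\beta=\infty$. Put
\[
\PP(\gamma)=\e\Phi_\gamma(0,B_0)-\frac12\int_0^1s\xi''\gamma\,ds.
\]
The Parisi formula \cite{Tal06,Pan14,AC17} is the almost sure limit
\begin{equation}\label{parisi}
F:=\lim_{N\to\infty}\frac1{\beta N}\log\sum_{\bs\in\{-1,1\}^N}e^{\beta H_N(\bs)}=\min_{\gamma\in\NN^\beta(0,1)}\PP(\gamma).
\end{equation}
The minimizer $\gamma^*$ is unique \cite{AC15,CHL}; see also Remark \ref{field}. For $\beta<\infty$, $\beta^{-1}d\gamma^*$ is the Parisi measure.

For $q<1$, the map $\partial_x\Phi_\gamma(q,\cdot)$ is an increasing homeomorphism of $\R$ onto $(-1,1)$. Call its inverse $\Psi_\gamma(q,\cdot)$. The function
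\[
\Lambda_\gamma(q,a)=\inf_{x\in\R}\bigl(\Phi_\gamma(q,x)-ax\bigr)
\]
is continuous on $[-1,1]$ and has derivative $-\Psi_\gamma(q,a)$ on $(-1,1)$. For a probability measure $\mu$ on $[-1,1]$ with second moment $q$, the TAP correction is
\[
\TAP(\mu)=\inf_{\gamma\in\NN^\beta(q,1)}\TAP(\mu,\gamma),\qquad
\TAP(\mu,\gamma)=\int\Lambda_\gamma(q,a)\,d\mu(a)-\frac12\int_q^1s\xi''\gamma\,ds.
\]
It is proved in \cite{CPS1,CPS2} that $\TAP(\mu)$ is weakly continuous in $\mu$ and that the infimum is attained at a unique $\gamma_\mu$. Our object of study is
\[
T_N(q)=\max_{m\in S_N(q)}\Bigl(\frac{H_N(m)}N+\TAP(\mu_m)\Bigr).
\]
The TAP representation \cite[Theorems 2 and 9]{CPS2} says that $T_N(q)\to F$ if $q\in\supp d\gamma^*$. We take $q\in(0,1)$, since $S_N(0)=\{0\}$ and $S_N(1)=\{-1,1\}^N$ give nothing new.

\subsection{The TAP free energy on a sphere}
Let $\mathcal U_q$ be the set of functions on $[0,1)$ whose restrictions to $[0,q)$ and $[q,1)$ belong to $\NN(0,q)$ and $\NN^\beta(q,1)$, respectively. Such a function may jump down at $q$ and may exceed $\beta$ before $q$. For $\gamma\in\mathcal U_q$ and $\lambda\in\R$, let $\Phi_{\gamma,\lambda}$ solve \eqref{pde} on $[0,q]$ with
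\[
\Phi_{\gamma,\lambda}(q,x)=\max_{a\in[-1,1]}\bigl(ax+\lambda a^2+\Lambda_\gamma(q,a)\bigr),
\]
and define
\[
\PP_q(\gamma,\lambda)=\e\Phi_{\gamma,\lambda}(0,B_0)-\lambda q-\frac12\int_0^1s\xi''\gamma\,ds.
\]
By convex duality, $\PP_q(\gamma,0)=\PP(\gamma)$.

\begin{thm}[Maximum of the TAP free energy]\label{thmA}
For any $\beta\in(0,\infty]$ and $q\in(0,1)$, the functional $\PP_q$ has a unique minimizer $(\gamma_q,\lambda_q)$ in $\mathcal U_q\times\R$ and, almost surely,
\[
\lim_{N\to\infty}T_N(q)=T(q):=\PP_q(\gamma_q,\lambda_q).
\]
\end{thm}

The minimizer also describes the near maximizers. Let $X$ solve
\[
dX_s=\xi''(s)\gamma_q(s)\,\partial_x\Phi_{\gamma_q,\lambda_q}(s,X_s)\,ds+dB_s,\qquad X_0=B_0,
\]
on $[0,q]$. We will see that $A=\partial_x\Phi_{\gamma_q,\lambda_q}(q,X_q)$ is defined almost surely. Let $\mu_q$ be its law and let $E(q)=\e AB_q$.

\begin{thm}[Energy and empirical measure]\label{thmB}
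Let $\beta\in(0,\infty]$ and $q\in(0,1)$. Almost surely, every sequence $m^N\in S_N(q)$ such that $H_N(m^N)/N+\TAP(\mu_{m^N})=T_N(q)-o(1)$ satisfies
\[
\mu_{m^N}\to\mu_q\ \text{ weakly},\qquad \frac{H_N(m^N)}N\to E(q).
\]
Moreover, $\gamma_{\mu_q}$ is the restriction of $\gamma_q$ to $[q,1)$.
\end{thm}

\subsection{The range of the TAP representation}
Let $X^*$ solve the same SDE on $[0,1]$ with $\gamma^*$ and $\Phi_{\gamma^*}$. Set
\begin{equation}\label{obstacle}
M_s=\partial_x\Phi_{\gamma^*}(s,X^*_s),\qquad D^*(s)=\frac12\int_s^1\xi''(t)\bigl(\e M_t^2-t\bigr)\,dt.
\end{equation}
The \emph{contact set} $\CC$ is the set of minimizers of $D^*$ on $[0,1]$. It contains $\supp d\gamma^*$.

\begin{thm}[TAP representation]\label{thmC}
For any $\beta\in(0,\infty]$ and $q\in(0,1)$ we have $T(q)\le F$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $q\in\CC$;
\item[(ii)] $(\gamma_q,\lambda_q)=(\gamma^*,0)$;
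\item[(iii)] $T(q)=F$;
\item[(iv)] $\max_{m\in S_N(q)}\bigl(H_N(m)/N+\TAP(\mu_m,\gamma^*)\bigr)\to F$ almost surely.
\end{enumerate}
When they hold, $\mu_q$ is the law of $M_q$ and
\begin{equation}\label{energy}
E(q)=\xi'(q)\int_q^1\gamma^*\,ds+\int_0^q\xi'\gamma^*\,ds.
\end{equation}
\end{thm}

For $\beta<\infty$ and $q\in\supp d\gamma^*$, formula \eqref{energy} is \cite[Theorem 5]{CPS2}. It is natural to ask whether $\CC$ always reduces to the support. The answer is no, even for ground states.

\begin{thm}[Contact points outside the support]\label{thmD}
Let $\beta=\infty$. For every sufficiently large $p$ there is $t>0$ such that, for $\xi(s)=ts^4+s^p$, some $q\in\CC\cap(0,1)$ is not in $\supp d\gamma^*$.
\end{thm}

The function $T$ can also be interpreted without reference to magnetizations. Define
\[
F_{N,n}(q,\delta)=\frac1{\beta nN}\log\sum\exp\Bigl(\beta\sum_{i\le n}H_N(\bs^i)\Bigr),
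\]
where the outer sum is over all $n$-tuples in $\{-1,1\}^N$ with $|R(\bs^i,\bs^j)-q|<\delta$ for $i\ne j$.

\begin{cor}[Replicas at a prescribed overlap]\label{corE}
Let $q\in(0,1)$ and $t>0$. If $\delta$ is small enough, and then $n$ is large enough, $\p(|F_{N,n}(q,\delta)-T(q)|<t)\to1$. If $\xi$ is even and $q\notin\CC$, then $\p(F_{N,2}(q,\delta)<F-\delta)\to1$ for some $\delta>0$.
\end{cor}

Thus the multi-samplable overlaps of \cite{Subag} in $(0,1)$ are exactly the contact points. For even mixtures at zero temperature there is a dichotomy: either arbitrarily many near ground states have mutual overlaps close to $q$, or no two of them do. We do not prove the statement about pairs for mixtures with odd terms.

\subsection{The TAP equations at zero temperature}
The gradient of the zero-temperature TAP correction in \cite[Theorem 12]{CPS2} contains a term $\Delta(m)$ that has no counterpart at positive temperature. By definition, $(\xi'(1)-\xi'(q))\Delta(m)$ is the difference between the two sides of \eqref{nodelta} below for $\mu=\mu_m$.

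\begin{thm}[No boundary term]\label{thmF}
Let $\beta=\infty$. For any $\mu$ with second moment $q<1$,
\begin{equation}\label{nodelta}
\TAP(\mu)=\int_q^1\bigl(\xi'(s)-\xi'(q)\bigr)\gamma_\mu(s)\,ds.
\end{equation}
Hence $\Delta\equiv0$ and, for $m\in(-1,1)^N\cap S_N(q)$ and $\gamma=\gamma_{\mu_m}$,
\[
\nabla\TAP(\mu_m)=-\frac1N\Bigl(\Psi_\gamma(q,m_i)+m_i\xi''(q)\int_q^1\gamma\,ds\Bigr)_{i\le N}.
\]
\end{thm}

The upper bound in Theorem \ref{thmA} follows the proof of \cite[Theorem 11]{CPS2}: one freezes the order parameter in the TAP correction and obtains a ground state problem for soft spins. The main work is to show that the best frozen order parameter is also optimal for the maximizers that it produces. Order parameters that are not monotone appeared earlier in the study of algorithms \cite{EMS,HS}.

\section{Martingale representation}

This section collects the facts about \eqref{pde} that we need. They are based on the stochastic control representation of \cite{AC15}, in the martingale form introduced by Mourrat \cite{Mou}; see also \cite{CGKLM}. Our boundary conditions may have corners, so we include proofs.

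Fix $0\le\ell<r\le1$, a compact set $K\subseteq[-1,1]$ containing $\pm1$, and a continuous function $\psi$ on $K$. Let $\gamma\ge0$ be integrable on $[\ell,r)$ and bounded on its compact subsets. Let $\Phi$ solve \eqref{pde} on $[\ell,r]$ with
\[
\Phi(r,x)=f(x):=\max_{a\in K}\bigl(ax+\psi(a)\bigr).
\]
As usual, $\Phi$ is given by the Cole--Hopf transformation for step functions $\gamma$, and in general by $L^1$ continuity in $\gamma$. Fix an integrable $\FF_\ell$-measurable $Y$. For an $\FF_r$-measurable $A$ with values in $K$, put $A_s=\e[A\,|\,\FF_s]$ and
\[
J(A)=\e\Bigl[A(Y+B_r-B_\ell)+\psi(A)+\frac12\int_\ell^r\xi''\gamma A_s^2\,ds\Bigr].
\]
Let $X$ solve $dX_s=\xi''\gamma\,\partial_x\Phi(s,X_s)\,ds+dB_s$ with $X_\ell=Y$.

\begin{lem}\label{mart}
\begin{enumerate}
\item[(a)] We have $\e\Phi(\ell,Y)=\max J$. The unique maximizer is $A^*=f'(X_r)$, and $A^*_s=\partial_x\Phi(s,X_s)$.
\item[(b)] Every maximizing sequence converges to $A^*$ in $L^2$. Consequently, for any bounded $L^2$-continuous functional $L$,
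\[
\sup(J+\theta L)=J(A^*)+\theta L(A^*)+o(\theta)\quad\text{as }\theta\to0.
\]
\item[(c)] The function $\Gamma(s)=\e(A^*_s)^2$ is continuous and strictly increasing. With $\chi(s)=\e\,\partial_{xx}\Phi(s,X_s)\ge0$ and $\chi(r):=\chi(r-)$,
\begin{equation}\label{chi}
\chi(s)=\chi(r)+\int_s^r\gamma\,d\Gamma,\qquad \e A^*(B_r-B_s)=\int_s^r\xi''\chi\,dt.
\end{equation}
If $\ell=0$ and $Y=B_0$ then, for $t\le r$,
\begin{equation}\label{AB}
\e A^*B_t=\xi'(t)\chi(t)+\int_0^t\xi'\gamma\,d\Gamma.
\end{equation}
\end{enumerate}
\end{lem}

We call $A^*$ the \emph{optimal variable}.

\begin{proof}
\textbf{Step 1.} For a step function $\gamma$, the solution is convex and $1$-Lipschitz in $x$, and smooth in $x$ for $s<r$. In the time variable $\tau=\xi'(s)$, the function $w=\partial_x\Phi$ satisfies $\partial_\tau w+\frac12\partial_{xx}w=-\gamma w\,\partial_xw$ and $|w|\le1$. If $\gamma\le b$ on $[\tau,\tau']$, Duhamel's formula gives
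\[
\|\partial_xw(\tau)\|_\infty\le(\tau'-\tau)^{-1/2}+b\int_\tau^{\tau'}(u-\tau)^{-1/2}\|\partial_xw(u)\|_\infty\,du.
\]
The singular Gronwall inequality bounds $\partial_xw$, and the same argument applies inductively to higher derivatives. Hence, for $k\ge1$ and $s<s'<r$,
\begin{equation}\label{smooth}
\|\partial_x^k\Phi(s,\cdot)\|_\infty\le C(k,b,h)\quad\text{if }\gamma\le b\text{ on }[s,s']\text{ and }\xi'(s')-\xi'(s)\ge h>0.
\end{equation}
These bounds pass to the limit. So for general $\gamma$, It\^o's formula applies on $[\ell,r']$ for each $r'<r$. The process $X$ is well defined there and extends continuously to $r$, because $\gamma$ is integrable. For $u_s=\partial_x\Phi(s,X_s)$ and $v_s=\partial_{xx}\Phi(s,X_s)$ we get
\begin{equation}\label{ito}
du_s=v_s\,dB_s,\qquad dv_s=-\xi''\gamma v_s^2\,ds+\partial_x^3\Phi(s,X_s)\,dB_s.
\end{equation}

\textbf{Step 2.} Fix $\ell\le s<t\le r$. Decompose the path $B$ into a part independent of $Z=B_t-B_s$ and a nondecreasing deterministic function times $Z$. The drift of $X$ is nondecreasing in $x$, so raising $Z$ by $z>0$ raises $X_r$ by at least $z$. Therefore $X_r$ has no atoms. Almost surely, $f$ is differentiable at $X_r$, and $A^*=f'(X_r)$ is the only maximizer in the definition of $f(X_r)$. The convex functions $\Phi(r',\cdot)$ converge uniformly to $f$ as $r'\uparrow r$, so the bounded martingale $u$ converges to $A^*$. Thus $u_s=A_s^*$.

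Given the other randomness, $A^*$ is nondecreasing in $Z$ with limits $\pm1$. This gives $\e(A^*_t-A^*_s)Z=\e A^*Z>0$, and so $\Gamma(t)>\Gamma(s)$. By \eqref{ito}, $d\Gamma=\xi''\e v_s^2\,ds$, and \eqref{chi} follows. If $Y=B_0$, Gaussian integration by parts gives $\e A^*B_0=\xi'(0)\chi(0)$. Then \eqref{AB} follows from \eqref{chi} by integration by parts.

\textbf{Step 3.} For any $A$, let $X^A_s=Y+\int_\ell^s\xi''\gamma A_t\,dt+B_s-B_\ell$. It\^o's formula for $\Phi(s,X^A_s)$ and the identity $\e AA_s=\e A_s^2$ yield
\[
\e\Phi(\ell,Y)-J(A)=\e\bigl[f(X^A_r)-AX^A_r-\psi(A)\bigr]+\frac12\e\int_\ell^r\xi''\gamma\bigl(A_s-\partial_x\Phi(s,X^A_s)\bigr)^2ds.
\]
Both terms are nonnegative, and both vanish for $A=A^*$.

Suppose that they tend to zero along a sequence $A^n$. By \eqref{smooth} and Gronwall's inequality, $X^{A^n}_{r'}\to X_{r'}$ in $L^1$ for each $r'<r$. The drifts on $[r',r]$ differ by at most $2\int_{r'}^r\xi''\gamma\,ds$, so $X^{A^n}_r\to X_r$ in $L^1$. Therefore $f(X_r)-A^nX_r-\psi(A^n)\to0$ in $L^1$. Since the maximizer in $f(X_r)$ is unique and $K$ is compact, $A^n\to A^*$ in probability, and hence in $L^2$. Finally, near maximizers of $J+\theta L$ form a maximizing sequence for $J$ as $\theta\to0$, which gives the expansion in (b).
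\end{proof}

The boundary condition of $\Phi_\gamma$ has this form with $K=[-1,1]$ and $\psi=S$, where $S(a)$ is $\beta^{-1}$ times the entropy of a spin with mean $a$. In particular, $\Phi_\gamma(q,x)$ is a maximum of affine functions of $(\gamma,x)$. It follows that $\Lambda_\gamma(q,a)$ is convex in $\gamma$, and $L^1$-Lipschitz in $\gamma$ uniformly in $a$.

Next we record the consequences of first-order optimality, in the spirit of \cite{C17,JT}. Given $\Gamma$, put
\[
D(s)=\frac12\int_s^r\xi''(t)(\Gamma(t)-t)\,dt,\qquad\text{so that}\qquad\int D\,d\gamma=\frac12\int_\ell^r\xi''\gamma\,(\Gamma-s)\,ds
\]
for $\gamma\in\NN(\ell,r)$. We use the convention $\infty\cdot0=0$.

\begin{lem}\label{foc}
Let $b\le\infty$ and $\gamma\in\NN^b(\ell,r)$. Let $\Gamma:[\ell,r]\to[0,1]$ be continuous and nondecreasing, with $\int\gamma\,d\Gamma<\infty$. Assume that $\ell=0$ or $\Gamma(\ell)=\ell$, and that
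\begin{equation}\label{stat}
\int D\,d\gamma\le\int D\,d\gamma'\quad\text{for all }\gamma'\in\NN^b(\ell,r).
\end{equation}
\begin{enumerate}
\item[(a)] The measure $d\gamma$ is supported on the minimizers of $D$, and $\int D\,d\gamma=b\min D$. If $\min D<0$, then $\gamma(r-)=b<\infty$. Every minimizer $s<r$ satisfies $\Gamma(s)=s$.
\item[(b)] For $t\in(\ell,r]$, $\int_\ell^t\gamma\,d\Gamma=\int_\ell^t\gamma\,ds+\gamma(t-)(\Gamma(t)-t)$. If $\Gamma(t)=t$, then $\int_\ell^t\xi'\gamma\,d\Gamma\ge\int_\ell^t\xi'\gamma\,ds$, with equality if $t$ minimizes $D$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\min D\le D(r)=0$, so the infimum of the right-hand side of \eqref{stat} is $b\min D$. The left-hand side is finite and at least $\gamma(r-)\min D$. This proves the first two sentences of (a). At an interior minimizer, $D'=0$ gives $\Gamma(s)=s$. If $\ell=0$ is a minimizer then $\Gamma(0)=0$, since otherwise $D$ would decrease strictly near $0$.

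For (b), write $\gamma(u)=\int_{[\ell,u]}d\gamma(s)$ and use Fubini's theorem. For $s<t$ in $\supp d\gamma$ we have $\int_s^td(\Gamma(u)-u)=\Gamma(t)-t$. If also $\Gamma(t)=t$, then
\[
\int_s^t\xi'(u)\,d(\Gamma(u)-u)=2\bigl(D(t)-D(s)\bigr)=2\bigl(D(t)-\min D\bigr).\qedhere
\]
\end{proof}

The following estimate will show that $\chi(1)=0$ for minimizers at zero temperature.

\begin{lem}\label{edge}
Let $A$ be $\FF_1$-measurable with $|A|=1$, and let $c\ge0$. Suppose that for all $s$ close to $1$,
\[
\e A(B_1-B_s)\ge c\bigl(\xi'(1)-\xi'(s)\bigr)\quad\text{and}\quad\int_s^1\xi''(t)(\e A_t^2-t)\,dt\ge0.
\]
Then $c=0$.
\end{lem}

\begin{proof}
Since $A=\pm1$, we have $\e|A-A_s|=1-\e A_s^2$. By H\"older's inequality,
\[
\e A(B_1-B_s)\le\|A-A_s\|_{4/3}\|B_1-B_s\|_4\le C(1-\e A_s^2)^{3/4}(1-s)^{1/2}.
\]
The second assumption provides $s_n\uparrow1$ with $\e A_{s_n}^2\ge s_n$. Hence $c\le C'(1-s_n)^{1/4}\to0$.
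\end{proof}

We will repeatedly use two properties of monotone functions. First, a bound on $\int w\gamma\,ds$, for a fixed nondecreasing $w\ge0$ with positive integral, bounds $\int\gamma\,ds$ by Chebyshev's integral inequality. Second, by Helly's theorem, an $L^1$-bounded sequence in $\NN(\ell,r)$ has a subsequence with
\begin{equation}\label{helly}
\gamma_n\to\gamma\ \text{ a.e.},\qquad \gamma_n\,ds\to\gamma\,ds+\Delta\delta_r\ \text{ weakly},
\end{equation}
for some $\gamma\in\NN(\ell,r)$ and $\Delta\ge0$.

\begin{remark}\label{field}
At $\beta=\infty$, the papers \cite{AC17,CHL} consider a deterministic external field rather than a term $\beta_1\ne0$. The latter is covered as follows. Formula \eqref{parisi}, with an infimum, follows by letting $\beta\to\infty$. By \eqref{AB} and Lemma \ref{foc}, the minimizer of $\PP$ over $\NN^b(0,1)$ satisfies $\int\xi'\gamma\,ds\le\e|B_1|$. A limit \eqref{helly} as $b\to\infty$ is a minimizer, by Lemma \ref{mart}(a), because the atom does not contribute to $\int\xi''(s)(\e A_s^2-s)\gamma\,ds$ when $|A|=1$. Uniqueness follows from the strict convexity of $\gamma\mapsto\Phi_\gamma(0,x)$ \cite[Lemma 5]{CHL}.
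\end{remark}

\section{The TAP correction at zero temperature}

In this section $\beta=\infty$. We prove Theorem \ref{thmF}, together with a bound that will give compactness later.

\begin{lem}\label{band}
Let $\mu$ have second moment $q<1$, let $b\le\infty$, and let $\gamma$ minimize $\TAP(\mu,\cdot)$ over $\NN^b(q,1)$. Then $\int_q^1(\xi'(s)-\xi'(q))\gamma\,ds\le\xi'(1)^{1/2}$. If $b=\infty$, this integral equals $\TAP(\mu)$.
\end{lem}

\begin{proof}
For $|a|<1$, let $A^a$ be the optimal variable on $[q,1]$ for $f(x)=|x|$ and $Y=\Psi_\gamma(q,a)$, so that $A^a_q=a$. For $a=\pm1$, let $A^a=a$ and take the corresponding function $\chi$ to be zero. In both cases,
\[
\Lambda_\gamma(q,a)=\e A^a(B_1-B_q)+\frac12\int_q^1\xi''\gamma\,\e(A^a_s)^2\,ds.
\]
This is Lemma \ref{mart}(a) for $|a|<1$, and \cite[Remark 15]{CPS2} for $a=\pm1$.

Replace $a$ by an $\FF_q$-measurable variable with law $\mu$, and call the result $A$. Let $\Gamma(s)=\e A_s^2$ and let $\chi$ be the $\mu$-average of the individual functions $\chi$. Then $|A|=1$, $\Gamma(q)=q$, $\Gamma(1)=1$, the identities \eqref{chi} remain true, and
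\[
\TAP(\mu,\gamma)=\e A(B_1-B_q)+\int D\,d\gamma.
\]
Let $\gamma'\in\NN^b(q,1)$ and $\gamma_\theta=\gamma+\theta(\gamma'-\gamma)$. For $|a|<1$, bound $\Lambda_{\gamma_\theta}(q,a)$ from above by using the point $x=\Psi_\gamma(q,a)$. Lemma \ref{mart}(b) and dominated convergence give
\[
0\le\TAP(\mu,\gamma_\theta)-\TAP(\mu,\gamma)\le\theta\int D\,d(\gamma'-\gamma)+o(\theta).
\]
So \eqref{stat} holds. By \eqref{chi} and Lemma \ref{foc}(b),
\begin{align*}
\e A(B_1-B_q)&=\bigl(\xi'(1)-\xi'(q)\bigr)\chi(1)+\int_q^1\bigl(\xi'(s)-\xi'(q)\bigr)\gamma\,d\Gamma\\
&\ge\int_q^1\bigl(\xi'(s)-\xi'(q)\bigr)\gamma\,ds,
\end{align*}
which proves the bound. If $b=\infty$, then $\min D=D(1)=0$ and $\int D\,d\gamma=0$. Lemma \ref{edge} gives $\chi(1)=0$, and the last inequality is an equality by Lemma \ref{foc}(b).
\end{proof}

\subsection*{Proof of Theorem \ref{thmF}}
Equation \eqref{nodelta} is the case $b=\infty$ of Lemma \ref{band}. The formula for the gradient is \cite[Theorem 12]{CPS2} with $\Delta(m)=0$.\qed

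\section{Ground states of soft spins}

In this section we maximize the energy on $S_N(q)$ in the presence of a single-site potential. Fix $q\in(0,1)$. For $\psi\in C[-1,1]$, let
\[
G_N(\psi)=\max_{m\in S_N(q)}\Bigl(\frac{H_N(m)}N+\int\psi\,d\mu_m\Bigr).
\]
For $\gamma\in\NN(0,q)$ and $\lambda\in\R$, define
\begin{equation}\label{Q}
\QQ_\psi(\gamma,\lambda)=\max_A\Bigl(\e\bigl[AB_q+\psi(A)\bigr]+\lambda(\e A^2-q)+\frac12\int_0^q\xi''\gamma\,(\e A_s^2-s)\,ds\Bigr),
\end{equation}
where $A$ is $\FF_q$-measurable with values in $[-1,1]$. By Lemma \ref{mart},
\begin{equation}\label{PQ}
\PP_q(\gamma,\lambda)=\QQ_{\Lambda_\gamma(q,\cdot)}(\gamma|_{[0,q)},\lambda)-\frac12\int_q^1s\xi''\gamma\,ds.
\end{equation}

Two standard facts will be used without further comment. Maxima and free energies concentrate by the Gaussian concentration inequality. By Dudley's bound, the expected supremum of $|H_N(m)-H_N(m')|/N$ over $\|m-m'\|\le\delta\sqrt N$ tends to zero with $\delta$, uniformly in $N$. Note also that any $m$ in the cube is within distance $(N|q_m-q|)^{1/2}$ of $S_N(q)$, as one sees by increasing or decreasing all $|m_i|$.

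\begin{prop}\label{soft}
The functional $\QQ_\psi$ attains its minimum $G(\psi)$, and $G_N(\psi)\to G(\psi)$ almost surely. Let $A$ be the optimal variable of a minimizer. Then $\e A^2=q$ and, for $\phi\in C[-1,1]$,
\begin{equation}\label{expand}
G(\psi+\theta\phi)\le G(\psi)+\theta\,\e\phi(A)+o(\theta)\quad\text{as }\theta\to0.
\end{equation}
Almost surely, along every sequence $m^N$ of $o(1)$-maximizers in $G_N(\psi)$, the measures $\mu_{m^N}$ converge to the law of $A$, and $H_N(m^N)/N\to\e AB_q$.
\end{prop}

\begin{proof}
For $k\ge1$, let $K=\{j/k:|j|\le k\}$ and $b=\sqrt k$. Let $\QQ^k$ denote \eqref{Q} with $A$ restricted to take values in $K$.

\textbf{Step 1.} We first bound the minimizers of $\QQ^k$ over $\NN^b(0,q)\times\R$, uniformly in $k$. The choices $A=0$ and $A=1$ give
\[
\QQ^k(\gamma,\lambda)\ge-\|\psi\|_\infty+\max\Bigl(\lambda(1-q),\,-\lambda q-\frac12\int_0^qs\xi''\gamma\,ds\Bigr),
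\]
while $\QQ^k(0,0)\le\e|B_q|+\|\psi\|_\infty$. As $\NN^b(0,q)$ is compact in $L^1$, a minimizer $(\gamma_k,\lambda_k)$ exists, and $|\lambda_k|\le C(1+\int\gamma_k\,ds)$. By Lemma \ref{mart}(b), its optimal variable satisfies $\Gamma(q)=q$ and \eqref{stat}. Lemma \ref{foc}(b) and \eqref{AB} then give $\int_0^q\xi'\gamma_k\,ds\le\e|B_q|$. Hence
\begin{equation}\label{apriori}
\int_0^q\gamma_k\,ds+|\lambda_k|\le C,
\end{equation}
with $C$ independent of $k$. The constant is also uniform over all truncations of the series $\xi$ at sufficiently high degree.

\textbf{Step 2.} Rounding $A$ to $K$ shows that $0\le\QQ_\psi-\QQ^k\to0$ uniformly on sets of the form \eqref{apriori}. Bounded functions are $L^1$-dense in $\NN(0,q)$. Therefore $\QQ^k(\gamma_k,\lambda_k)$ and $\QQ_\psi(\gamma_k,\lambda_k)$ both tend to $G(\psi):=\inf\QQ_\psi$.

Pass to a subsequence along which \eqref{helly} holds and $\lambda_k\to\lambda$. For fixed $A$, the function $s\mapsto\e A_s^2$ is continuous. So the expression in \eqref{Q} converges to its value at $(\gamma,\lambda+\xi''(q)\Delta/2)$, and this pair is a minimizer. It again obeys a bound of the form \eqref{apriori}.

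\textbf{Step 3.} We prove that $\e G_N(\psi)\to G(\psi)$. Truncating $\xi$ at a high degree changes $\e G_N(\psi)$ by a small amount, uniformly in $N$. It changes $\QQ_\psi$ by a small amount uniformly on \eqref{apriori}, and thus does the same to $G(\psi)$. So we may assume that $\xi$ is a polynomial.

We use the Parisi formula with self-overlap correction, proved for $\xi$ convex on $[0,\infty)$ in \cite[Corollary 8.3]{CM}, in the form given in \cite[(1.3) and Theorem 1.1]{HBC}. For scalar spins it reads as follows. For $y\in\R$, the limit
\[
\varphi(y)=\lim_{N\to\infty}\frac1{bN}\e\log\sum_{m\in K^N}\exp b\Bigl(H_N(m)+\sum_i\psi(m_i)+Nyq_m-\frac{bN}2\xi(q_m)\Bigr)
\]
exists and is convex and differentiable. Under the corresponding averaged Gibbs measure, $q_m$ converges in probability to $\varphi'(y)$. With $\lambda=y-b\xi'(q)/2$,
\begin{equation}\label{cited}
\varphi(y)-yq+\frac b2\xi(q)\le\inf_{\gamma\in\NN^b(0,q)}\Bigl(\e\widetilde\Phi(0,B_0)-\lambda q-\frac12\int_0^qs\xi''\gamma\,ds\Bigr),
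\end{equation}
and equality holds if $\varphi'(y)=q$. Here $\widetilde\Phi$ solves \eqref{pde} on $[0,q]$ with
\[
\widetilde\Phi(q,x)=\frac1b\log\sum_{a\in K}\exp b\bigl(ax+\psi(a)+\lambda a^2\bigr).
\]
The functional on the right of \eqref{cited} lies between $\QQ^k(\gamma,\lambda)$ and $\QQ^k(\gamma,\lambda)+b^{-1}\log|K|$. Note that $b^{-1}\log|K|\to0$ as $k\to\infty$.

For the upper bound, fix $\lambda$ and a bounded $\gamma$, and set $y=\lambda+b\xi'(q)/2$. Rounding $m\in S_N(q)$ to $K^N$ changes $q_m$ by at most $2/k$, and so changes $yq_m-b\xi(q_m)/2$ by $O(b/k)$. Thus \eqref{cited} gives $\limsup_N\e G_N(\psi)\le\QQ_\psi(\gamma,\lambda)+o_k(1)$.

For the lower bound, fix $k$. Since $0,1\in K$, the difference $\varphi(y)-\max(y,0)$ is bounded, so we can choose $y$ with $\varphi'(y)=q$. By concentration, restricting the sum to $|q_m-q|\le\eps$ does not change the limit. Bound the restricted sum by $|K|^N$ times its largest term, move the maximizer to $S_N(q)$, and let $\eps\downarrow0$. The equality in \eqref{cited} yields
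\[
\liminf_{N\to\infty}\e G_N(\psi)\ge\QQ^k(\gamma_k,\lambda_k)-b^{-1}\log|K|.
\]
Letting $k\to\infty$ finishes this step, and concentration gives almost sure convergence.

\textbf{Step 4.} Let $(\gamma,\lambda)$ be a minimizer. We have $G(\psi+\theta\phi)\le\QQ_{\psi+\theta\phi}(\gamma,\lambda)$, so \eqref{expand} follows from Lemma \ref{mart}(b). For $o(1)$-maximizers $m^N$,
\[
\theta\int\phi\,d\mu_{m^N}\le G_N(\psi+\theta\phi)-G_N(\psi)+o(1).
\]
Let $N\to\infty$, and then $\theta\to0$ from both sides along the rationals. This gives $\int\phi\,d\mu_{m^N}\to\e\phi(A)$ for all monomials $\phi$, and hence weak convergence. Finally, varying $\lambda$ and scaling $\gamma$ shows that $\e A^2=q$ and that the integral in \eqref{Q} vanishes at $A$. Therefore $H_N(m^N)/N\to G(\psi)-\e\psi(A)=\e AB_q$.
\end{proof}

\section{The TAP free energy on a sphere}

We are now in a position to prove Theorems \ref{thmA} and \ref{thmB}. For $\gamma\in\NN^\beta(q,1)$, abbreviate $\Lambda_\gamma=\Lambda_\gamma(q,\cdot)$ and set
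\[
\RR(\gamma)=G(\Lambda_\gamma)-\frac12\int_q^1s\xi''\gamma\,ds.
\]
By \eqref{PQ}, $\inf\PP_q=\inf\RR$. By Proposition \ref{soft}, almost surely,
\begin{equation}\label{frozen}
T_N(q)\le\max_{m\in S_N(q)}\Bigl(\frac{H_N(m)}N+\TAP(\mu_m,\gamma)\Bigr)\to\RR(\gamma).
\end{equation}
Let $\nu_\gamma$ be the limiting empirical measure given by Proposition \ref{soft} for $\psi=\Lambda_\gamma$. Its second moment is $q$.

\begin{lem}\label{fixed}
If $b\le\beta$ and $\gamma$ minimizes $\RR$ over $\NN^b(q,1)$, then $\gamma$ minimizes $\TAP(\nu_\gamma,\cdot)$ over $\NN^b(q,1)$. Moreover, $\RR$ attains its minimum over $\NN^\beta(q,1)$.
\end{lem}

\begin{proof}
Let $\gamma'\in\NN^b(q,1)$ and $\gamma_\theta=\gamma+\theta(\gamma'-\gamma)$. By convexity, $\Lambda_{\gamma_\theta}\le\Lambda_\gamma+\theta(\Lambda_{\gamma'}-\Lambda_\gamma)$. Since $G$ is monotone, \eqref{expand} implies
\[
0\le\RR(\gamma_\theta)-\RR(\gamma)\le\theta\bigl(\TAP(\nu_\gamma,\gamma')-\TAP(\nu_\gamma,\gamma)\bigr)+o(\theta).
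\]
This proves the first claim.

The functional $\RR$ is $L^1$-Lipschitz, so it has a minimizer $\gamma^b$ over $\NN^b(q,1)$ for each finite $b\le\beta$. It remains to consider $\beta=\infty$. In this case $\RR(\gamma^b)\to\inf\RR$ as $b\to\infty$. By the first claim and Lemma \ref{band}, the $\gamma^b$ are bounded in $L^1$, so \eqref{helly} holds along a subsequence. By \cite[Proposition 17]{CPS2}, this mode of convergence implies that $\Lambda_{\gamma^b}\to\Lambda_\gamma+\xi''(1)\Delta/2$ uniformly on $[-1,1]$. The constant cancels against the contribution of the atom to $\frac12\int s\xi''\gamma^b\,ds$. Hence $\RR(\gamma^b)\to\RR(\gamma)$.
\end{proof}

\subsection*{Proof of Theorems \ref{thmA} and \ref{thmB}}
Let $\gamma$ minimize $\RR$, and let $m^N$ attain the maximum in the middle of \eqref{frozen}. Then $\mu_{m^N}\to\nu_\gamma$. By the continuity of the TAP correction and Lemma \ref{fixed},
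\[
\TAP(\mu_{m^N})\to\TAP(\nu_\gamma)=\TAP(\nu_\gamma,\gamma)=\lim_{N\to\infty}\TAP(\mu_{m^N},\gamma).
\]
Together with \eqref{frozen}, this proves that $T_N(q)\to\RR(\gamma)=\min\PP_q$.

Since $\TAP(\mu_m)\le\TAP(\mu_m,\gamma)$, any $o(1)$-maximizers in $T_N(q)$ are also $o(1)$-maximizers in $G_N(\Lambda_\gamma)$. Proposition \ref{soft} now gives the limits in Theorem \ref{thmB}. In particular, $\nu_\gamma$ is the same measure $\mu_q$ for all minimizers $\gamma$ of $\RR$. By Lemma \ref{fixed}, each of them equals $\gamma_{\mu_q}$, so $\RR$ has only one minimizer.

It remains to show that $\QQ_{\Lambda_\gamma}$ has only one minimizer. Suppose that $(\gamma^0,\lambda^0)$ and $(\gamma^1,\lambda^1)$ are minimizers. The expression in \eqref{Q} is affine in $(\gamma,\lambda)$, so the optimal variable $A$ of their midpoint is optimal for both. By Lemma \ref{mart}, for $i=0,1$, the variable $A$ maximizes
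\[
a\mapsto a\Bigl(B_q+\int_0^q\xi''\gamma^iA_s\,ds\Bigr)+\lambda^ia^2+\Lambda_\gamma(a).
\]
Since $\Lambda_\gamma'(a)\to\mp\infty$ as $a\to\pm1$, the maximum is interior. Subtracting the two critical point equations gives
\[
\int_0^q\xi''(\gamma^1-\gamma^0)A_s\,ds+2(\lambda^1-\lambda^0)A=0.
\]
Multiply by $A-A_t$ and take expectations. We get $\int_t^qh\,d\Gamma=0$ for all $t\in[0,q]$, where
\[
h(s)=\int_s^q\xi''(\gamma^1-\gamma^0)\,du+2(\lambda^1-\lambda^0).
\]
As $h$ is continuous and $\Gamma$ is strictly increasing, $h\equiv0$. So the two minimizers coincide.\qed

\section{The range of the TAP representation}

Here we prove Theorem \ref{thmC} and Corollary \ref{corE}. Let $\Gamma$ and $\chi$ be the functions of Lemma \ref{mart} for $\gamma^*$ on $[0,1]$. The optimal variable is $M_1$, and $D=D^*$. By Lemma \ref{mart}(b), condition \eqref{stat} holds with $b=\beta$. Hence $\supp d\gamma^*\subseteq\CC$ and
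\begin{equation}\label{value}
F=\e\bigl[M_1B_1+S(M_1)\bigr]+\beta\min D^*.
\end{equation}

If $\beta<\infty$, then $\Gamma(1)<1$. It follows that $\min D^*<0$, $1\notin\CC$ and $\gamma^*(1-)=\beta$. Also $\chi(1)=\beta(1-\Gamma(1))$, from the boundary condition. If $\beta=\infty$, then $\Gamma(1)=1$ and $1\in\CC$, and $\chi(1)=0$ by Lemma \ref{edge}. In both cases $\Gamma(q)=q$ on $\CC$, and \eqref{chi} and Lemma \ref{foc}(b) give $\chi(q)=\int_q^1\gamma^*\,ds$ for $q\in\CC\setminus\{0\}$. By \eqref{AB} and Lemma \ref{foc}(b),
\begin{equation}\label{MB}
\e M_qB_q=\xi'(q)\int_q^1\gamma^*\,ds+\int_0^q\xi'\gamma^*\,ds\quad\text{for }q\in\CC\setminus\{0\}.
\end{equation}
In particular,
\begin{equation}\label{gs}
F=\int_0^1\xi'\gamma^*\,ds\quad\text{if }\beta=\infty.
\end{equation}

\begin{lem}\label{first}
Suppose that $q_0\in\CC$ and $\gamma^*=0$ on $[0,q_0)$. Then $\Gamma(s)\ne s$ for all $s\in[0,q_0)$.
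\end{lem}

\begin{proof}
Assume that $q_0>0$. We have $M_{q_0}=u(B_{q_0})$ for a bounded nonconstant function $u$. Its Hermite expansion shows that $\Gamma(s)=\sum_kc_k\xi'(s)^k$ on $[0,q_0]$, where all $c_k\ge0$ and $c_k>0$ for some $k\ge2$. So $\Gamma$ is strictly convex there. If $\Gamma(s)=s$ for some $s<q_0$, then $\Gamma(t)<t$ on $(s,q_0)$, because $\Gamma(q_0)=q_0$. This gives $D^*(s)<D^*(q_0)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Since $\PP_q(\gamma^*,0)=F$, we have $T(q)\le\RR(\gamma^*|_{[q,1)})\le F$. In view of \eqref{frozen}, this shows that (ii) implies (iii) and that (iii) implies (iv).

Assume (iv). Then $(\gamma^*|_{[0,q)},0)$ minimizes $\QQ_{\Lambda_{\gamma^*}}$, and its optimal variable is $M_q$. Hence $\Gamma(q)=q$. Lemma \ref{foc}(a), applied on $[0,q]$ with $b=\infty$, gives $D^*(s)\ge D^*(q)$ for $s\le q$. By Lemma \ref{first} we cannot have $q<\min\CC$. So $\CC$ meets $[0,q]$, and (i) follows.

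Assume (i), and let $(\gamma,\lambda)\in\mathcal U_q\times\R$. For any bounded $\FF_q$-measurable $Y$, Lemma \ref{mart}(a) on $[q,1]$ with the test variable $M_1$ gives
\[
\e\bigl[\Phi_\gamma(q,Y)-M_qY\bigr]\ge\e\bigl[M_1(B_1-B_q)+S(M_1)\bigr]+\frac12\int_q^1\xi''\gamma\,\Gamma\,ds.
\]
The infimum of the left-hand side over $Y$ is $\e\Lambda_\gamma(q,M_q)$. Now use the test variable $M_q$ in \eqref{Q}. Writing $\gamma^-$ and $\gamma^+$ for the restrictions of $\gamma$ to $[0,q)$ and $[q,1)$, and recalling that $\Gamma(q)=q$, we obtain
\[
\PP_q(\gamma,\lambda)\ge\e\bigl[M_1B_1+S(M_1)\bigr]+\int\bigl(D^*-D^*(q)\bigr)\,d\gamma^-+\int D^*\,d\gamma^+.
\]
The first integral is nonnegative because $q\in\CC$. The second is at least $\beta\min D^*$. By \eqref{value}, $\PP_q(\gamma,\lambda)\ge F$, so (ii) follows from the uniqueness of the minimizer.

Finally, under (ii) the variable $A$ in Theorem \ref{thmB} is $M_q$, and \eqref{energy} is \eqref{MB}.\qed

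\subsection{Proof of Corollary \ref{corE}}
Let $\TAP_{N,n}(m,\delta)$ be $(\beta nN)^{-1}$ times the logarithm of the sum of $\exp\beta\sum_{i\le n}(H_N(\bs^i)-H_N(m))$ over the $n$-tuples satisfying
\[
|R(\bs^i,m)-q_m|<\delta,\qquad|R(\bs^i,\bs^j)-q_m|<\delta\quad(i\ne j).
\]
By \cite[Theorems 1 and 8]{CPS2}, if $\delta$ is small and $n$ is large, then with probability tending to one it is within any given error of $\TAP(\mu_m)$, uniformly over the cube. For $m\in S_N(q)$ we have $F_{N,n}(q,\delta)\ge H_N(m)/N+\TAP_{N,n}(m,\delta)$, which gives the lower bound.

For the upper bound, let $k=\lceil1/\delta\rceil$. Given an $(n+k)$-tuple counted in $F_{N,n+k}(q,\delta)$, let $m$ be the average of its last $k$ members. Then $|q_m-q|\le2\delta$, and the first $n$ members satisfy the constraints above with $3\delta$ in place of $\delta$. Therefore
\begin{align*}
(n+k)F_{N,n+k}(q,\delta)\le{}&k\Bigl(\frac{\log2}\beta+\max_{\bs}\frac{H_N(\bs)}N\Bigr)\\
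&+n\max_{|q_m-q|\le2\delta}\Bigl(\frac{H_N(m)}N+\TAP_{N,n}(m,3\delta)\Bigr).
\end{align*}
Moving $m$ to $S_N(q)$ costs $o_\delta(1)$, by the uniform continuity of the TAP correction. Taking $n$ much larger than $k$ and applying Theorem \ref{thmA} proves the first claim.

Now let $\xi$ be even. We use the two-dimensional Guerra--Talagrand bound with zero Lagrange multiplier; see \cite[Section 14.6]{TalBook}, and \cite[Section 5.1]{CGPR} for $\beta=\infty$. It states that if $q'\ge0$ is a possible value of the overlap, and the function equal to $\gamma/2$ on $[0,q')$ and to $\gamma$ on $[q',1)$ belongs to $\NN^\beta(0,1)$, then
\[
\frac1{2\beta N}\e\log\sum_{R(\bs^1,\bs^2)=q'}e^{\beta(H_N(\bs^1)+H_N(\bs^2))}\le\PP(\gamma).
\]
By symmetry $\Gamma(0)=0$. Lemma \ref{first} then shows that $\gamma^*>0$ on $(0,1)$, and hence $0\in\CC$. So the bound applies to $\gamma^*+\theta1_{[0,q')}$ whenever $q'\ge q/2$ and $0<\theta\le\gamma^*(q/2)$. By Lemma \ref{mart}(b),
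\[
\PP(\gamma^*+\theta1_{[0,q)})=F+\theta\bigl(D^*(0)-D^*(q)\bigr)+o(\theta).
\]
If $q\notin\CC$, this is less than $F$ for small $\theta$. By $L^1$ continuity, the gap persists uniformly for $q'$ near $q$. The overlap takes at most $N+1$ values, so concentration completes the proof.\qed

\section{Contact points outside the support}

In this last section we prove Theorem \ref{thmD}, by a connectedness argument along the path $\xi_t(s)=ts^4+s^p$. Throughout, $\beta=\infty$, and a subscript $t$ refers to the model $\xi_t$. Let $\kappa=\sqrt{2\log2}$ and $\rho(z)=\log(2\p(g\le z))$.

\medskip
\noindent\textbf{Step 1.} We choose the parameters. For any mixture with $\beta_1=0$ and a constant $\gamma\equiv z$, the Cole--Hopf formula gives
\[
\PP(\gamma)=\frac1z\rho\bigl(z\xi'(1)^{1/2}\bigr)+\frac z2\xi(1).
\]
Since $\rho<\log2$, it follows that $F<\kappa\,\xi(1)^{1/2}$. In particular, the ground state energy $e_4$ of the mixture $s^4$ is less than $\kappa$, and $F_t\le e_4\sqrt t+\kappa$. Fix $t_1$ with $e_4\sqrt{t_1}+\kappa<\kappa\sqrt{t_1+1}$. Then fix $L\ge1$ such that
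\begin{equation}\label{choice}
\inf_{z>0}\Bigl(\frac1z\rho(z\sqrt L)+\frac z2(t_1+1)\Bigr)>e_4\sqrt{t_1}+\kappa.
\end{equation}
This is possible because $\rho$ is concave and increases from $0$ to $\log2$ on $[0,\infty)$, so that the infimum tends to $\kappa\sqrt{t_1+1}$ as $L\to\infty$.

For large $p$, define $r<r'<1$ by $pr^{p-1}=L$ and $p(r')^{p-1}=L+1$. As $p\to\infty$, we have $r\to1$ and $(r')^p\to0$. The constants below depend only on $t_1$ and $L$.

\medskip
\noindent\textbf{Step 2.} We confine the contact points in $(0,r]$ to a compact subinterval of $(0,r)$. Let $t\in[0,t_1]$. By \eqref{gs}, $\gamma^*_t(r')(1-(r')^p)\le F_t$, so $\gamma^*_t\le C$ on $[0,r']$. Since $\xi_t'(r')-\xi_t'(r)\ge1$, the estimate \eqref{smooth} and symmetry give $|\partial_x\Phi_{\gamma^*_t}(s,x)|\le C|x|$ for $s\le r$. Since $\xi_t'(r)\le4t_1+L$, Gronwall's inequality gives $|M_s|\le C\sup_{u\le s}|B_u|$ for $s\le r$. By Doob's inequality and the positivity of Brownian small ball probabilities,
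\[
\Gamma_t(s)\le\min\bigl(C\xi_t'(s),\,1-c\bigr)\quad\text{for }s\le r.
\]
Take $p$ so large that $r>1-c$ and $Cp(1-c)^{p-2}\le1/2$. Any $s\in\CC_t\cap(0,r]$ satisfies $\Gamma_t(s)=s$, and therefore $s\le1-c$ and $8Cts^2\ge1$. Thus
\[
\CC_0\cap(0,r]=\emptyset,\qquad\CC_t\cap(0,r]\subseteq I:=\bigl[(8Ct_1)^{-1/2},\,1-c\bigr].
\]

\medskip
\noindent\textbf{Step 3.} We show that $\supp d\gamma^*_{t_1}$ meets $(0,r)$. Otherwise $\gamma^*=\gamma^*_{t_1}$ equals a constant $z$ on $[0,r)$ and is at least $z$ afterwards. The test variable $\operatorname{sgn}x$ gives $\Phi_{\gamma^*}(r,x)\ge|x|+\frac12\int_r^1\xi_{t_1}''\gamma^*\,ds$. By the Cole--Hopf formula on $[0,r]$,
\[
F_{t_1}\ge\frac1z\rho\bigl(z\xi_{t_1}'(r)^{1/2}\bigr)+\frac12\int_0^1(1-s)\xi_{t_1}''\gamma^*\,ds\ge\frac1z\rho(z\sqrt L)+\frac z2(t_1+1),
\]
where the case $z=0$ is understood as a limit. This contradicts \eqref{choice}.

\medskip
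\noindent\textbf{Step 4.} Next we check continuity in $t$. Let $t_n\to t$, so that $F_{t_n}\to F_t$. By \eqref{gs}, the $\gamma^*_{t_n}$ are bounded in $L^1$, and \eqref{helly} holds along a subsequence. For any $A$ with $|A|=1$, Lemma \ref{mart}(a) for the model $\xi_{t_n}$ gives
\[
F_{t_n}\ge\e AB_1+\frac12\int_0^1\xi_{t_n}''\gamma^*_{t_n}(\e A_s^2-s)\,ds.
\]
The atom at $1$ does not contribute to the limit of the right-hand side. Hence the limit $\gamma$ satisfies $\PP_t(\gamma)\le F_t$, and so $\gamma=\gamma^*_t$. Passing to the limit in \eqref{gs} gives $\Delta=0$. By Scheff\'e's lemma, $\gamma^*_{t_n}\to\gamma^*_t$ in $L^1$.

Consequently, the functionals $J$ for $t_n$ converge uniformly to the one for $t$. The optimal variables for $t_n$ therefore form a maximizing sequence for $t$. By Lemma \ref{mart}(b), $D^*_{t_n}\to D^*_t$ uniformly.

\medskip
\noindent\textbf{Step 5.} Consider the following subsets of $[0,t_1]$:
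\[
U=\{t:\supp d\gamma^*_t\cap(0,r)\ne\emptyset\},\qquad V=\{t:\CC_t\cap I\ne\emptyset\}.
\]
By Step 4, $U$ is relatively open and $V$ is closed. By Steps 2 and 3, $U\subseteq V$, $0\notin V$ and $t_1\in U$. Since $[0,t_1]$ is connected, there is $t\in V\setminus U$. For this $t$, any point of $\CC_t\cap I$ lies in $(0,r)$ and is not in $\supp d\gamma^*_t$.\qed

\end{document}
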